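\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\C}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mM}{\mathcal M}
\newcommand{\ev}{\Phi_{\boldsymbol\alpha}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
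\newtheorem{remark}[theorem]{Remark}

\title[Self-Adjoint Linearized Reed-Solomon Codes]{Self-Adjoint Linearized Reed-Solomon Codes:\\ MSRD Codes Without a Subgroup Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two families of linear maximum sum-rank distance codes with $n\times n$ blocks from an involution of a skew Laurent polynomial ring. Unlike twisted linearized Reed-Solomon codes, they do not need the evaluation norms to lie in a proper subgroup. Over $\Fq$ they have up to $\lfloor (q-1)/2\rfloor$ blocks, for every $n$ and every minimum distance. For even $q$ this improves the twisted construction, which has at most $(q-1)/3$ blocks, and only one when $q-1$ is prime. An invariant defined over the algebraic closure shows that, outside a few extreme parameters, the codes are not equivalent to twisted codes or to codes that are linear over the extension field. With one block we obtain new $\Fq$-linear maximum rank distance codes for all $q\geq3$, all $n\geq5$ and all minimum distances $3\leq d\leq n-1$.
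\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sum-rank weight of a tuple of matrices is the sum of their ranks. It contains the Hamming weight and the rank as special cases, and it is used in multishot network coding and in distributed storage. We consider $\ell$ blocks of size $n\times n$ over a field $\K$, and put $N=\ell n$. A code of dimension $nk$ has minimum distance at most $N-k+1$, and it is a maximum sum-rank distance (MSRD) code when equality holds. For $\ell=1$ these are the maximum rank distance (MRD) codes.

The basic examples are the linearized Reed-Solomon codes of Mart\'inez-Pe\~nas \cite{MP}. They are built from a cyclic extension $\LL/\K$ of degree $n$, and their blocks are indexed by a set $\Lambda\subseteq\K^*$ of norms. Over $\Fq$ they have up to $q-1$ blocks. Extending work of Sheekey \cite{Sh16}, Neri \cite[Theorem 6.3]{Neri} proved that twisting such a code by $\eta\in\LL^*$ gives another MSRD code, provided that
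\begin{equation}\label{eq:old}
(-1)^{kn}\Nm_{\LL/\K}(\eta)\notin\langle\Lambda\rangle .
\end{equation}
Thus $\Lambda$ has to lie in a proper subgroup. Over $\Fq$ this allows $(q-1)/r$ blocks, where $r$ is the least prime factor of $q-1$. The second family in \cite{Neri}, modelled on \cite{TZ}, has $(q-1)/2$ blocks but needs $q$ odd and $n$ even.

The same idea, a constraint on two coefficients of a skew polynomial, underlies the later MRD codes of \cite{Sh20,LSS,LMSV} and the MSRD codes of \cite{NS,Pum}. In particular, for $q=q_0^s$ with $s\geq2$, Neri and Santonastaso \cite{NS} obtain $\F_{q_0}$-linear codes with at most $(q-q_0)/s$ blocks. Geometric methods give further codes for $k\in\{2,N-2\}$ \cite{SS}, as well as non-additive codes \cite{BGL}. For upper bounds on $\ell$ see \cite{BGR,AZ}.

\medskip

In this paper we tie every coefficient to its mirror image. The resulting \emph{self-adjoint} and \emph{skew-adjoint linearized Reed-Solomon codes} are $\K$-linear and depend on an element $\gamma\in\LL^*$. We prove that they are MSRD for every $k$ as soon as
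\begin{equation}\label{eq:new}
\Nm_{\LL/\K}(\gamma)\neq\lambda\lambda'\qquad\text{for all }\lambda,\lambda'\in\Lambda;
\end{equation}
see Theorems \ref{thm:plus} and \ref{thm:minus}. Only products of two elements occur here, whatever the dimension, and for $k\geq2$ the condition is also necessary. Over every $\Fq$ it allows $\lfloor (q-1)/2\rfloor$ blocks. For every even $q\geq8$ this exceeds both $(q-1)/r$ and $(q-q_0)/s$. To our knowledge, for such $q$ and $3\leq k\leq N-3$, no additive MSRD code with so many blocks was known to be inequivalent to a linearized Reed-Solomon code.

The codes are also new when $q$ is odd or $\ell=1$. For $n\geq3$, $N\geq5$ and every $2\leq k\leq N-2$, at least one of the two is not equivalent to any $\LL$-linear code, nor to any code from the twisted families above; see Theorem \ref{thm:new} and Remark \ref{rem:known}. Moreover, the gain in length cannot be obtained by relaxing \eqref{eq:old}. For $q$ even, $n\geq3$ and $4\leq k\leq N-4$, no nontrivial constraint on the two extreme coefficients gives more than $\frac25(q-1)+1$ blocks (Theorem \ref{thm:barrier}). Finally, for $n=2$ and $q$ odd we reach $(q+1)/2$ blocks. We do not prove that these lengths are optimal among all MSRD codes other than linearized Reed-Solomon codes.

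Self-adjoint linearized polynomials are classical. They describe the sets of alternating and symmetric forms of Delsarte and Goethals \cite{DG} and Schmidt \cite{Sch}, and their root spaces carry symplectic forms \cite{Elk}. Santonastaso and Zhou \cite{SZ} recently used unitary involutions on quotients of skew polynomial rings to construct Hermitian codes. In these constructions the involution acts on the matrix algebra in which the code lives. Under \eqref{eq:new} it instead sends each block to a block that is not part of the code. Every kernel is then counted twice in the degree bound, and the code is optimal in the full matrix space.

\medskip

Section \ref{sec:prel} collects the background. The codes are constructed in Section \ref{sec:codes}, and their equivalence is studied in Section \ref{sec:equiv}. Section \ref{sec:length} contains the two further results on the number of blocks, and Section \ref{sec:concl} lists what remains open.

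\section{Preliminaries}\label{sec:prel}

Throughout, $\LL/\K$ is a cyclic Galois extension of degree $n\geq2$, with norm $\Nm$, and $\theta$ generates its Galois group. We fix an algebraic closure $\Kb\supseteq\LL$ and put $\Nm_i(a)=a\theta(a)\cdots\theta^{i-1}(a)$. The results of this section are known, see \cite{BGR,Car,Neri}. We include short proofs in the form that we need.

\subsection{Sum-Rank Metric Codes}

Let $\mM=(\K^{n\times n})^\ell$ and $N=\ell n$. The \textbf{nullity} of $A=(A_1,\ldots,A_\ell)\in\mM$ is $\sum_i\dim\ker A_i$, that is, $N$ minus its sum-rank weight. A $\K$-linear code of dimension $nk$ is \textbf{MSRD} if its nonzero codewords have nullity at most $k-1$. Over $\Fq$, an arbitrary set of $q^{nk}$ tuples is MSRD if the same holds for the differences of distinct codewords. Duals are taken with respect to the form $\sum_i\tr(A_iB_i)$.

Two codes are \textbf{equivalent} if they are related by a composition of the following maps: permuting the blocks, multiplying a block on either side by an invertible matrix, transposing a block, and applying an automorphism of $\K$ to all entries. These include all the $\K$-linear isometries \cite[Section 4.6]{Neri}. Equivalent linear codes have equivalent duals.

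\begin{lemma}\label{lem:dual}
Let $\C\subseteq\mM$ be a $\K$-linear MSRD code of dimension $nk$. If $W_1,\ldots,W_\ell\subseteq\K^n$ are subspaces with $\sum_i\dim W_i\leq k$, then the restriction map $\C\to\bigoplus_i\Hom(W_i,\K^n)$ is onto. Moreover, $\C^\perp$ is MSRD.
\end{lemma}

\begin{proof}
We may enlarge the $W_i$ so that their dimensions add up to $k$. The map is then injective, and hence bijective. Let $B\in\C^\perp$ have weight at most $k$, and let $W_i$ be the image of $B_i$. The sum $\sum_i\tr(A_iB_i)$ depends only on the restrictions $A_i|_{W_i}$, so it vanishes for every $A\in\mM$. Hence $B=0$, and $\C^\perp$ has minimum distance at least $k+1$.
\end{proof}

\subsection{Skew Laurent Polynomials}

Let $R=\LL[X,X^{-1};\theta]$ be the ring of finite sums $\sum_{i\in\mathbb Z}f_iX^i$ with the rule $Xa=\theta(a)X$. The element $T=X^n$ is central. For $\alpha\in\LL^*$, let
$$\Phi_\alpha:R\longrightarrow\End_\K(\LL)\cong\K^{n\times n}$$
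be the $\K$-algebra homomorphism under which $\LL$ acts by multiplication and $X$ acts as $x\mapsto\alpha\theta(x)$. It sends $T$ to $\Nm(\alpha)$.

We fix $\alpha_1,\ldots,\alpha_\ell\in\LL^*$ with distinct norms $\lambda_i=\Nm(\alpha_i)$, and put
$$\Lambda=\{\lambda_1,\ldots,\lambda_\ell\},\qquad \ev=(\Phi_{\alpha_1},\ldots,\Phi_{\alpha_\ell}):R\longrightarrow\mM.$$
This is the framework of \cite[Section 4]{Neri}. The \textbf{linearized Reed-Solomon code} is the image of $\LL+\LL X+\cdots+\LL X^{k-1}$.

The ring $R$ is a free left $\LL[T,T^{-1}]$-module with basis $1,X,\ldots,X^{n-1}$. For $F=\sum_if_iX^i$ define the matrix $M_F(T)$ by $X^aF=\sum_bM_F(T)_{ab}X^b$. Explicitly,
$$M_F(T)_{ab}=\sum_{j\in\mathbb Z}\theta^a(f_{b-a+jn})\,T^j,\qquad 0\leq a,b<n,$$
and $M_{FG}=M_FM_G$. For $\lambda\in\K^*$ we put
$$d_\lambda(F)=n-\rk M_F(\lambda).$$
Suppose that $\lambda=\Nm(\alpha)$. The maps $\varepsilon_a=\Phi_\alpha(X^a)$, $0\leq a<n$, are linearly independent over $\LL$, and $\varepsilon_a\circ\Phi_\alpha(F)=\sum_bM_F(\lambda)_{ab}\,\varepsilon_b$. Evaluating on a $\K$-basis of $\LL$ shows that
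\begin{equation}\label{eq:conj}
\Phi_\alpha(F)\text{ and }M_F(\lambda)\text{ are conjugate, by a matrix over $\LL$ independent of }F.
\end{equation}
In particular, the nullity of $\ev(F)$ is $\sum_id_{\lambda_i}(F)$.

We say that an $n\times n$ matrix over $\Kb[T,T^{-1}]$ has \textbf{band} $[r,s]$ if $T^j$ occurs in its entry $(a,b)$ only when $r\leq b-a+jn\leq s$. In its $m\times m$ minor with rows $I$ and columns $J$, the monomial $T^j$ can then occur only if
\begin{equation}\label{eq:band}
mr\leq jn+\sum_{b\in J}b-\sum_{a\in I}a\leq ms.
\end{equation}

\begin{lemma}\label{lem:degree}
Let $F=\sum_{i=r}^sf_iX^i$ with $f_rf_s\neq0$. Then $\det M_F(T)=\sum_{j=r}^s\nu_jT^j$, where $\nu_j=(-1)^{(n-1)j}\Nm(f_j)$ for $j\in\{r,s\}$. Moreover,
$$\sum_{\lambda\in\K^*}d_\lambda(F)\leq s-r,$$
and in case of equality $\Nm(f_r/f_s)=(-1)^{n(s-r)}\prod_\lambda\lambda^{d_\lambda(F)}$.
\end{lemma}

\begin{proof}
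The matrix $M_F$ has band $[r,s]$, so \eqref{eq:band} with $m=n$ gives the range of the exponents. The two extreme terms are the determinants attached to $f_rX^r$ and $f_sX^s$, and $\det M_X=(-1)^{n-1}T$. In particular $\det M_F\neq0$. It is divisible by $(T-\lambda)^{d_\lambda(F)}$ for each $\lambda$, which gives the inequality. In case of equality $\det M_F=\nu_sT^r\prod_\lambda(T-\lambda)^{d_\lambda(F)}$, and we compare the lowest coefficients.
\end{proof}

\section{Self-Adjoint Linearized Reed-Solomon Codes}\label{sec:codes}

In this section and the next we fix $\gamma\in\LL^*$ and write $c=\Nm(\gamma)$. Condition \eqref{eq:new} says that the $2\ell$ elements $\lambda_1,\ldots,\lambda_\ell,c/\lambda_1,\ldots,c/\lambda_\ell$ are distinct.

\subsection{Definition and Properties}

Put $Y=X^{-1}\gamma$. Since $aY=Y\theta(a)$ for $a\in\LL$, the rule
$$\Big(\sum_if_iX^i\Big)^*=\sum_iY^if_i$$
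defines a $\K$-linear anti-homomorphism of $R$. It is an involution, because $Y^*=\gamma Y^{-1}=X$.

\begin{lemma}\label{lem:mirror}
Let $D=\diag(\Nm_0(\gamma),\ldots,\Nm_{n-1}(\gamma))$. For every $F\in R$,
$$M_{F^*}(T)=D\,M_F(c/T)^\top D^{-1}.$$
In particular, $d_\lambda(F^*)=d_{c/\lambda}(F)$ for every $\lambda\in\K^*$.
\end{lemma}

\begin{proof}
Both sides are additive in $F$ and reverse products, so it is enough to consider $F\in\LL$ and $F=X$. In the first case both sides equal $\diag(F,\theta(F),\ldots,\theta^{n-1}(F))$. For the second, let $E_{a,b}$ denote the matrix units. Then
$$M_X(c/T)^\top=\sum_{a=0}^{n-2}E_{a+1,a}+\frac cT\,E_{0,n-1},\qquad
M_Y(T)=\sum_{a=0}^{n-2}\theta^a(\gamma)E_{a+1,a}+\frac{\theta^{n-1}(\gamma)}T\,E_{0,n-1}.$$
Conjugation by $D$ takes the first matrix to the second.
\end{proof}

\begin{definition}\label{def:codes}
For $1\leq k\leq N-1$ let
\begin{align*}
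V_k^+&=\Big\{f_0+\sum_{i=1}^{k-1}\big(f_iX^i+Y^if_i\big)\ :\ f_0,\ldots,f_{k-1}\in\LL\Big\},\\
V_k^-&=\Big\{\sum_{i=1}^{k}\big(f_iX^i-Y^if_i\big)\ :\ f_1,\ldots,f_k\in\LL\Big\}.
\end{align*}
We call $\mS_k^+(\gamma)=\ev(V_k^+)$ a \textbf{self-adjoint}, and $\mS_k^-(\gamma)=\ev(V_k^-)$ a \textbf{skew-adjoint linearized Reed-Solomon code}.
\end{definition}

Both $V_k^+$ and $V_k^-$ are $\K$-spaces of dimension $nk$, and $F^*=\pm F$ for $F\in V_k^\pm$. No assumption is made on the characteristic. By Lemma \ref{lem:mirror},
\begin{equation}\label{eq:pair}
d_\lambda(F)=d_{c/\lambda}(F)\qquad\text{for all }F\in V_k^\pm,\ \lambda\in\K^*.
\end{equation}

\begin{theorem}\label{thm:plus}
Assume \eqref{eq:new}. Then $\mS_k^+(\gamma)$ is an MSRD code of dimension $nk$.
\end{theorem}

\begin{proof}
Let $F\in V_k^+$ be nonzero. Its exponents lie between $-(k-1)$ and $k-1$. By \eqref{eq:pair}, \eqref{eq:new} and Lemma \ref{lem:degree},
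$$2\sum_{i=1}^\ell d_{\lambda_i}(F)=\sum_{i=1}^\ell\big(d_{\lambda_i}(F)+d_{c/\lambda_i}(F)\big)\leq2(k-1).$$
So $\ev(F)$ has nullity at most $k-1$. In particular it is nonzero, and the code has dimension $nk$.
\end{proof}

\subsection{The Dual Code}

For $\mS_k^-(\gamma)$ the same count only bounds the nullity by $k$. The last unit comes from duality. Assuming \eqref{eq:new}, put
$$z_i=\lambda_i+\frac c{\lambda_i},\qquad w_i=\Big(\lambda_i-\frac c{\lambda_i}\Big)^{-1}\prod_{j\neq i}(z_i-z_j)^{-1}.$$
The $w_i\in\K^*$ are well defined, because $z_i-z_j=(\lambda_i-\lambda_j)(1-c/(\lambda_i\lambda_j))$.

\begin{theorem}\label{thm:minus}
Assume \eqref{eq:new}. Then
$$\mS_{N-k}^+(\gamma)^\perp=\big\{(w_1A_1,\ldots,w_\ell A_\ell)\ :\ A\in\mS_k^-(\gamma)\big\},$$
and $\mS_k^-(\gamma)$ is an MSRD code of dimension $nk$.
\end{theorem}

\begin{proof}
The count in the proof of Theorem \ref{thm:plus} shows that the image of a nonzero element of $V_k^-$ has nullity at most $k<N$. Hence both sides of the identity have dimension $nk$, and it suffices to prove orthogonality.

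Let $F\in V_{N-k}^+$ and $G=P-P^*\in V_k^-$, where $P=\sum_{i=1}^kg_iX^i$. The exponents of $X$ in $FP$ have absolute value less than $N$. Therefore $p(T)=\tr M_{FP}(T)$ involves only the monomials $T^j$ with $|j|\leq\ell-1$. Since $FP^*=(PF)^*$, Lemma \ref{lem:mirror} gives $\tr M_{FP^*}(T)=\tr M_{PF}(c/T)=p(c/T)$. For $j\neq0$, the difference $T^j-(c/T)^j$ is $T-c/T$ times a polynomial of degree $|j|-1$ in $T+c/T$. Thus
$$\tr M_{FG}(T)=p(T)-p(c/T)=(T-c/T)\,\rho(T+c/T),$$
where $\rho$ is a polynomial of degree at most $\ell-2$, and $\rho=0$ if $\ell=1$. By \eqref{eq:conj},
$$\sum_{i=1}^\ell w_i\tr\big(\Phi_{\alpha_i}(F)\Phi_{\alpha_i}(G)\big)=\sum_{i=1}^\ell\frac{\rho(z_i)}{\prod_{j\neq i}(z_i-z_j)}.$$
By Lagrange interpolation this is the coefficient of degree $\ell-1$ of $\rho$, which is zero. The last claim follows from Theorem \ref{thm:plus} and Lemma \ref{lem:dual}.
\end{proof}

\subsection{Existence and Parameters}

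We first show that the hypothesis cannot be weakened.

\begin{proposition}
Let $2\leq k\leq N-1$. If $\mS_k^+(\gamma)$ or $\mS_k^-(\gamma)$ is an MSRD code of dimension $nk$, then \eqref{eq:new} holds.
\end{proposition}

\begin{proof}
Suppose that $\lambda_i\lambda_j=c$ with $i\neq j$. Choose subspaces $W_1,\ldots,W_\ell$ of $\LL$ of total dimension $k-1$, filling block $i$ first and block $j$ last, so that $\dim W_i>\dim W_j$. By counting dimensions, the image of some nonzero $F\in V_k^\pm$ vanishes on all of them. By \eqref{eq:pair} we have $d_{\lambda_j}(F)\geq\dim W_i$. So $\ev(F)$ has nullity at least $k$, a contradiction.

Suppose that $\lambda_i^2=c$. By Lemma \ref{lem:mirror} and \eqref{eq:conj}, there is a nondegenerate bilinear form $b$ on $\Kb^n$ such that $b(A_ix,y)=\pm b(x,A_iy)$ for all codewords $A$. For independent $x,y\in\K^n$ this is a nontrivial linear relation between $A_ix$ and $A_iy$, contradicting Lemma \ref{lem:dual}.
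\end{proof}

\begin{corollary}\label{cor:blocks}\,
\begin{enumerate}
\item If $\K=\Fq$, then $\Lambda$ and $\gamma$ satisfying \eqref{eq:new} exist if and only if $\ell\leq\lfloor(q-1)/2\rfloor$.
\item If $\K$ is infinite, then for every $\Lambda$ there is $\gamma$ satisfying \eqref{eq:new}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Clearly $2\ell\leq q-1$ is necessary. The norm is onto, so $c$ and the $\lambda_i$ can be chosen freely in $\Fq^*$. Take $c$ to be a nonsquare if $q$ is odd, and $c=1$ if $q$ is even. The involution $\lambda\mapsto c/\lambda$ then has $\lfloor(q-1)/2\rfloor$ orbits of size two. Choose one element from each of $\ell$ such orbits.

(2) The set of norms contains the $n$-th powers of $\K^*$, so it is infinite.
\end{proof}

\begin{example}
The group $\F_{128}^*$ has prime order, so \eqref{eq:old} with $\eta\neq0$ forces $\ell=1$. If $\omega$ generates this group, then $\gamma=1$ and $\Lambda=\{\omega,\omega^2,\ldots,\omega^{63}\}$ satisfy \eqref{eq:new}. This gives MSRD codes with $63$ blocks, for all $n$ and $k$.
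\end{example}

\begin{remark}
Let $\ell=1$ and $\alpha_1=1$. Since $Y^i=X^{-i}\Nm_i(\gamma)$, the two codes consist of the maps
\begin{align*}
x&\longmapsto f_0x+\sum_{i=1}^{k-1}\Big(f_i\theta^i(x)+\theta^{-i}\big(\Nm_i(\gamma)f_ix\big)\Big),\\
x&\longmapsto\sum_{i=1}^{k}\Big(f_i\theta^i(x)-\theta^{-i}\big(\Nm_i(\gamma)f_ix\big)\Big),
\end{align*}
respectively. They are MRD whenever $\Nm(\gamma)\neq1$. The excluded value $\gamma=1$ gives spaces of symmetric and alternating forms as in \cite{Sch,DG}. For any $\ell$, multiplication by $X$ shows that $\mS_2^+(\gamma)$ is equivalent to a code of the twisted shape considered in \cite{Sh16,Neri}. We will see that this fails for larger $k$.
\end{remark}

\begin{remark}
The code $\mS_k^+(\gamma)$ can be decoded with any decoder for linearized Reed-Solomon codes. Indeed, the adjoint of $\Phi_\alpha(F)$ for the trace form of $\LL$ is $\Phi_{\gamma/\alpha}(F^*)$, as one checks on $\LL$ and on $X$. Append to a received word the adjoints of its blocks. This doubles the weight of the error, and the codeword becomes the evaluation of an element of $\sum_{|i|<k}\LL X^i$ at $2\ell$ points with distinct norms. That code has minimum distance $2(N-k+1)$, so $\lfloor(N-k)/2\rfloor$ errors in the original word are corrected.
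\end{remark}

\section{Equivalence with Known Codes}\label{sec:equiv}

We treat the earlier families all at once, through a property that they share.

\subsection{Almost Linear Codes}

\begin{definition}
A $\K$-linear code $\C\subseteq\mM$ of dimension $nk$ is \textbf{almost linear} if there are
\begin{enumerate}
\item a $\K$-subalgebra $E\subseteq\mM$ with $E\otimes_\K\Kb\cong\Kb^n$, whose projection to each block is injective;
\item left $E$-submodules $\C',\C''$ of $\mM$ such that $\C'\subseteq\C\subseteq\C''$, $\dim_\K\C'\geq n(k-1)$ and $\dim_\K\C''\leq n(k+1)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:known}
With $E=\ev(\LL)$, every $\LL$-linear code is almost linear. This covers the linearized Reed-Solomon codes and the codes coming from scattered polynomials. The same $E$ works for the $\K$-linear codes of \cite{Sh16,TZ,Neri}, which lie between the images of $\sum_{0<i<k}\LL X^i$ and $\sum_{0\leq i\leq k}\LL X^i$.

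Over finite fields, the codes of \cite{Sh20,LSS,LMSV,NS,Pum} are defined as follows. One has $q=q_0^s$ with $s\geq1$, and $\mM$ is realized as a quotient of a skew polynomial ring over $\LL_0=\F_{q_0^n}$. The code $\C$ lies between two left $\LL_0$-spaces of dimensions $sk-1$ and $sk+1$. If $\C$ is equivalent to an $\Fq$-linear code, then it is itself $\Fq$-linear. It is then almost linear: take $E=\Fq\cdot\LL_0\cong\Fq\otimes_{\F_{q_0}}\LL_0$, let $\C'$ be the $\Fq$-span of the smaller space, and let $\C''$ be the $\LL_0$-span of $\C$.
\end{remark}

\begin{definition}
For a $\K$-linear code $\C$, let $\mu(\C)$ be the largest dimension of a subspace of $\C\otimes_\K\Kb$ whose elements have rank at most one in every block.
\end{definition}

The maps that define equivalence extend to $\Kb$. Hence $\mu(\C)$ and $\mu(\C^\perp)$ depend only on the equivalence class of $\C$.

\begin{proposition}\label{prop:large}
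If $\C$ is almost linear of dimension $nk$, then $\mu(\C)\geq k-1$ and $\mu(\C^\perp)\geq N-k-1$.
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_n$ be the primitive idempotents of $E\otimes\Kb$. In each block they give $n$ nonzero orthogonal idempotents, which therefore have rank one. The space $\C'\otimes\Kb$ is the direct sum of the $n$ spaces $e_t(\C'\otimes\Kb)$. One of these has dimension at least $k-1$, and its elements have rank at most one in every block. The same argument applies to $(\C'')^\perp\subseteq\C^\perp$, which is a right $E$-module of dimension at least $n(N-k-1)$.
\end{proof}

\subsection{The Invariant of the New Codes}

\begin{proposition}\label{prop:small}
Assume \eqref{eq:new}.
\begin{enumerate}
\item If $2(k-1)<N$, then $\mu(\mS_k^+(\gamma))\leq\lceil k/n\rceil$.
\item If $2k<N$, then $\mu(\mS_k^-(\gamma))\leq\lfloor k/n\rfloor$.
\end{enumerate}
\end{proposition}

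\begin{proof}
Put $w=k-1$ in the first case and $w=k$ in the second, so that $2w<N$. Let $\overline V$ be the $\Kb$-span of the matrices $M_F(T)$ with $F\in V_k^\pm$. Every $M\in\overline V$ has band $[-w,w]$ and satisfies
\begin{equation}\label{eq:sym}
M(T)=\pm D\,M(c/T)^\top D^{-1}.
\end{equation}
By \eqref{eq:conj}, the extension of the code to $\Kb$ is, up to a conjugation in each block, the image of $\overline V$ under $M\mapsto(M(\lambda_1),\ldots,M(\lambda_\ell))$. So it suffices to bound the dimension of a nonzero subspace $Z\subseteq\overline V$ such that $\rk M(\lambda_i)\leq1$ for all $M\in Z$ and all $i$.

Let $M\in Z$. By \eqref{eq:sym}, its $2\times2$ minors vanish at the $2\ell$ distinct nonzero points $\lambda_i$ and $c/\lambda_i$. By \eqref{eq:band}, the exponents in such a minor lie in an interval of length $4w/n<2\ell$. So the minors are zero, and $M$ has rank at most one over $\Kb(T)$. In particular $M_{aa}M_{bb}=M_{ab}M_{ba}$. By \eqref{eq:sym}, $M_{ab}=0$ if and only if $M_{ba}=0$. It follows that if $M_{aa}=0$, then row $a$ and column $a$ of $M$ are zero.

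We may therefore choose $M'\in Z$ and an index $a$ with $M'_{aa}\neq0$. Suppose that $M\in Z$ has $M_{aa}=0$. Then $M'$ and $M'+M$ have rank one, and they have the same row $a$ and the same column $a$, with nonzero entry $(a,a)$. Hence they are equal, and $M=0$. Thus the map $M\mapsto M_{aa}$ is injective on $Z$.

By Definition \ref{def:codes} and Lemma \ref{lem:mirror}, in the first case $M_{aa}$ lies in the span of $1$ and the $T^j+(c/T)^j$ with $1\leq j\leq(k-1)/n$. In the second case it lies in the span of the $T^j-(c/T)^j$ with $1\leq j\leq k/n$. These spaces have dimensions $\lceil k/n\rceil$ and $\lfloor k/n\rfloor$.
\end{proof}

\begin{theorem}\label{thm:new}
Assume \eqref{eq:new}. Let $n\geq3$ and $3\leq k\leq N-2$, or let $n=2$ and $4\leq k\leq N-3$. Then neither $\mS_k^+(\gamma)$ nor $\mS_{N-k}^-(\gamma)$ is equivalent to an almost linear code.
\end{theorem}

\begin{proof}
Put $k'=N-k$. By Theorem \ref{thm:minus}, each of the two codes is equivalent to the dual of the other. If one of them were equivalent to an almost linear code, Proposition \ref{prop:large} would give
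$$\mu(\mS_k^+(\gamma))\geq k-1\qquad\text{and}\qquad\mu(\mS_{k'}^-(\gamma))\geq k'-1.$$
In the stated ranges $\lceil k/n\rceil<k-1$ and $\lfloor k'/n\rfloor<k'-1$. Since $(k-1)+k'=N-1$, we have $2(k-1)<N$ or $2k'<N$. Either case contradicts Proposition \ref{prop:small}.
\end{proof}

\begin{corollary}
Let $n\geq3$ and $1\leq\ell\leq\lfloor(q-1)/2\rfloor$, with $\ell n\geq5$. For every $3\leq d\leq\ell n-1$ there is an $\Fq$-linear MSRD code in $(\Fq^{n\times n})^\ell$ of minimum distance $d$ that is not equivalent to any code in Remark \ref{rem:known}. In particular, such MRD codes exist for all $q\geq3$, $n\geq5$ and $3\leq d\leq n-1$.
\end{corollary}

\begin{proof}
Let $k=N-d+1$, and choose $\Lambda$ and $\gamma$ by Corollary \ref{cor:blocks}. Take $\mS_k^+(\gamma)$ if $k\geq3$, and $\mS_2^-(\gamma)$ if $k=2$.
\end{proof}

\section{Further Results on the Number of Blocks}\label{sec:length}

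In this section $\K=\Fq$.

\subsection{A Limit for Twisted Codes in Even Characteristic}

Condition \eqref{eq:old} is sufficient but not necessary, as noted in \cite[Section 6.2]{Neri}; see also \cite{Pum}. We show that no refinement of it reaches the length in Corollary \ref{cor:blocks} when $q\geq32$ is even, in the range of $n$ and $k$ stated below. For any set $U\subseteq\LL^2$ with $q^n$ elements, not necessarily additive, put
$$\mT_k(U)=\ev\big(\{f_0+f_1X+\cdots+f_kX^k\ :\ f_i\in\LL,\ (f_0,f_k)\in U\}\big).$$
Both families of \cite{Neri} have this form. If one coordinate is constant on $U$, then $\mT_k(U)$ is a translate of a code equivalent to a linearized Reed-Solomon code.

We use Kneser's theorem \cite{Kn} in the following form. If $A_1,A_2,A_3$ are nonempty subsets of a finite abelian group and $H$ is the stabilizer of the product set $A_1A_2A_3$, then $|A_1A_2A_3|\geq\sum_t|A_tH|-2|H|$.

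\begin{theorem}\label{thm:barrier}
Let $q$ be even, $n\geq3$ and $4\leq k\leq N-4$. Suppose that neither coordinate is constant on $U$. If $\mT_k(U)$ is MSRD, then $\ell\leq\frac25(q-1)+1$.
\end{theorem}

\begin{proof}
Since $\ell\leq q-1$, the bound is clear for $\ell\leq2$. Let $\ell\geq3$ and $m=\ell-1$. Some two elements of $U$ differ in both coordinates. Let $(a,b)$ be their difference.

\smallskip\noindent\emph{Step 1.} Let $\Pi_h$ be the set of products of $h$ distinct elements of $\{\lambda_1,\ldots,\lambda_m\}$. We claim that $|\Pi_h|\geq m$ for $0<h<m$. After reordering, write $\lambda_i=\omega^{x_i}$ with $\omega$ primitive and $0\leq x_1<\cdots<x_m<q-1$. Consider the index sets $\{1,\ldots,h-1,t\}$ for $t=h,\ldots,m$, followed by $\{1,\ldots,h,m\}\setminus\{t\}$ for $t=h-1,\ldots,1$. Along these $m$ sets the sum of the exponents increases strictly, by $x_m-x_1<q-1$ in total. So the $m$ products are distinct.

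\smallskip\noindent\emph{Step 2.} Put $j_\ell=1$ if $k\leq N-n-2$, and $j_\ell=n-1$ otherwise. In both cases $3\leq k-j_\ell\leq nm-3$. So we can write $k-j_\ell=h_1+\cdots+h_n$ with $0\leq h_t\leq m$ for all $t$ and $0<h_1,h_2,h_3<m$. We claim that $\Pi_{h_1}\Pi_{h_2}\Pi_{h_3}\neq\Fq^*$.

Otherwise $\Pi_{h_1}\cdots\Pi_{h_n}=\Fq^*$, and there are integers $0\leq j_1,\ldots,j_m\leq n$ with
$$\sum_{i=1}^\ell j_i=k,\qquad(-1)^{nk}\prod_{i=1}^\ell\lambda_i^{j_i}=\Nm(a/b).$$
Vanishing on a subspace of dimension $j_i$ imposes $j_i$ linear conditions over $\LL$. Hence there is a nonzero polynomial $P_i$ of degree at most $j_i$ with $d_{\lambda_i}(P_i)\geq j_i$, and we take it monic. By Lemma \ref{lem:degree}, it has degree $j_i$, and its constant term has norm $(-1)^{nj_i}\lambda_i^{j_i}$. So $F=bP_1\cdots P_\ell$ has degree $k$, leading coefficient $b$, and a constant term of norm $\Nm(a)$.

Replacing $P_\ell$ by $\theta^{j_\ell}(y)^{-1}P_\ell\,y$, with $y\in\LL^*$, multiplies this constant term by $y/\theta^{j_\ell}(y)$. Since $\theta^{j_\ell}$ generates the Galois group, Hilbert's Theorem 90 lets us make the constant term equal to $a$. Then $\ev(F)$ is a difference of two codewords. Its nullity is at least $\sum_ij_i=k$, and at most $k<N$ by Lemma \ref{lem:degree}. This contradicts the MSRD property.

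\smallskip\noindent\emph{Step 3.} Let $H$ be the stabilizer of $\Pi_{h_1}\Pi_{h_2}\Pi_{h_3}$ and let $e$ be its index in $\Fq^*$. Then $e$ is odd, and $e\geq3$ by Step 2. Kneser's theorem and Step 1 give $e-1\geq3\lceil m/|H|\rceil-2$. Therefore
$$\frac m{q-1}\leq\frac1e\Big\lfloor\frac{e+1}3\Big\rfloor\leq\frac25.\qedhere$$
\end{proof}

\subsection{One More Block for $2\times2$ Matrices}

For odd $q$, Corollary \ref{cor:blocks} gives new codes with the same number of blocks as in \cite{Neri}. When $n=2$ this number can be exceeded, by using the two extreme coefficients to fill an extra block.

\begin{proposition}\label{prop:two}
Let $q$ be odd, $n=2$ and $3\leq k\leq(q-5)/2$. Let $\Lambda$ be the set of nonzero squares, and let $\beta\in\LL^*$ have nonsquare norm. Then
$$\Big\{\big(\ev(F),\,\Phi_\beta(f_0+f_{k-1}X)\big)\ :\ F=\sum_{i=0}^{k-1}f_iX^i\Big\}$$
is an $\LL$-linear MSRD code with $(q+1)/2$ blocks. It is not equivalent to a linearized Reed-Solomon code.
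\end{proposition}

\begin{proof}
Let $F\neq0$. We apply Lemma \ref{lem:degree} in each of three cases. If the last block is invertible, the nullity is at most $k-1$. If it is zero, then $f_0=f_{k-1}=0$, and the nullity is at most $(k-3)+2$. If it has rank one, then $\Nm(f_0)=\Nm(\beta)\Nm(f_{k-1})\neq0$. In this case $\Nm(f_0/f_{k-1})$ is a nonsquare, so $\ev(F)$ has nullity at most $k-2$. Hence the code is MSRD.

Now consider the $\Fq$-span of the vectors $(\det A_i)_i$, where $A$ runs over a code. An equivalence changes this span only by a monomial map and a field automorphism. For a linearized Reed-Solomon code it is a Reed-Solomon code of dimension $k$, by Lemma \ref{lem:degree}, so the columns of a generator matrix lie on a rational normal curve. For our code the columns are $(1,\lambda,\ldots,\lambda^{k-1})$ with $\lambda\in\Lambda$, together with $(1,0,\ldots,0,(-1)^k\Nm(\beta))$. A rational normal curve in $\mathbb P^{k-1}$ is determined by $k+2$ of its points, and $|\Lambda|\geq k+2$. The last column is not on the curve through the others, since $k\geq3$.
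\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

We replaced the subgroup condition \eqref{eq:old} by the pairing condition \eqref{eq:new}. This gave two mutually dual families of linear MSRD codes over any cyclic extension, with $\lfloor(q-1)/2\rfloor$ blocks over every $\Fq$. Apart from a few extreme parameters, they are not equivalent to the twisted codes, even in the rank metric.

The main question that we leave open is optimality. Let $n\geq3$ and $3\leq k\leq N-3$, and let $q$ be large with respect to $n$. Is every $\Fq$-linear MSRD code with more than $(q-1)/2$ blocks equivalent to a linearized Reed-Solomon code? A positive answer would make Corollary \ref{cor:blocks} best possible. Theorem \ref{thm:barrier} only concerns codes of twisted shape, and Proposition \ref{prop:two} shows that $n=2$ has to be excluded. Finally, like the twisted construction, ours gives nothing over $\F_2$.

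\end{document}
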